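\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the universal lower bound]{A short proof of the universal lower bound for the energy of spherical codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the universal lower bound of Boyvalenkov, Dragnev, Hardin, Saff and Stoyanova for the energy of spherical codes, including the optimality and uniqueness of its linear programming polynomial. The main difficulty in that theorem is the positive definiteness of a Hermite interpolant. Earlier proofs obtain it from the Cohn--Kumar theorem on partial products and from the location of the zeros of Jacobi polynomials. We obtain it directly from the quadrature formula that defines the bound. Odd and even degrees are treated together, and the argument uses only the exactness of the quadrature and the positivity of its weights.
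\end{abstract}

\maketitle

\section{Introduction}

Linear programming is a standard source of bounds for three kinds of configurations on the sphere: codes of given separation, designs of given strength, and point sets of least energy. One family of quadrature formulas, due to Levenshtein \cite{Lev}, connects the three problems. In this article we show that these formulas also give a short proof of the positivity statement on which the energy bounds depend.

Let $n\ge 2$. A {\em spherical code} is a finite subset $C$ of the unit sphere $\Sp^{n-1}\subset\R^n$. For a potential $h:[-1,1]\to[0,+\infty]$ and an integer $N\ge2$ we put
\[
E(C;h):=\sum_{x,y\in C,\ x\ne y}h(\langle x,y\rangle),\qquad
\mathcal{E}(n,N;h):=\inf_{|C|=N}E(C;h).
\]
A function $g$ is {\em absolutely monotone} if it is smooth on $[-1,1)$ and $g^{(j)}\ge0$ there for all $j\ge0$. Its value at $1$ is understood as a limit, possibly infinite. The Riesz and Gauss potentials are of this kind, and so is the logarithmic potential after a constant is added.

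The method of Delsarte and Yudin \cite{DGS,Y} gives a lower bound on $\mathcal{E}(n,N;h)$ for each positive definite polynomial lying below $h$. Cohn and Kumar \cite{CK} used Hermite interpolants of $h$ to prove that sharp configurations minimize the energy for all absolutely monotone $h$. Boyvalenkov, Dragnev, Hardin, Saff and Stoyanova \cite[Theorem 3.1]{ULB} interpolated at Levenshtein's nodes and obtained, for every $n$ and $N$, the {\em universal lower bound} (ULB). They also showed that the interpolant is the unique best polynomial of its degree.

The substantial step in their theorem is that the interpolant is positive definite. In \cite{ULB} the nodes are identified with the zeros of a combination $p_k+cp_{k-1}$ of consecutive Jacobi polynomials, the sign of $c$ is found by interlacing, and the results of \cite[Sections 3 and 5]{CK} are applied. The central one is \cite[Theorem 3.1]{CK}: for any orthogonal system $\{p_j\}$ of monic polynomials and $j<k$, the product of the factors $t-\alpha$ over the $j$ smallest zeros of $p_k+cp_{k-1}$ has positive coefficients in that system. Its proof goes through a chain of auxiliary signed measures. The most compact derivation of the ULB that we know, \cite[Theorem 2.3]{Weighted}, combines this theorem with Newton's interpolation formula and the positive definiteness of Levenshtein's polynomials \cite[Theorem 5.42]{Lev}, separately for each parity of the degree. Supporting proofs are collected in \cite[Appendix A]{Measures}, and the recent extension \cite{Avoid} also works with Newton partial products.

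Our proof needs neither the theorem on partial products, nor Levenshtein's polynomials, nor any formula for the nodes. The quadrature makes the Gegenbauer polynomials for dimension $n+2$ orthogonal on the interior nodes. Each coefficient of a {\em Lagrange} interpolant at these nodes is therefore a finite sum, and one division with remainder makes every term of the sum nonnegative (Lemma \ref{key}). The Hermite interpolant is then assembled from two Lagrange interpolants. The assembling step, and the stability of absolute monotonicity under division, are ideas of Cohn and Kumar. The contribution of this article is to replace the rest of the argument by Lemmas \ref{key} and \ref{node}.

Section 2 recalls the linear program and the quadrature that enter the statement. Section 3 contains the whole proof of the main result, Theorem \ref{main}, followed by a discussion and examples. Section 4 is a supplement. It constructs the quadrature, so that the reader need not consult \cite{Lev}, and solves the linear programs of lower degree.

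\section{The linear program and the quadrature rule}

\subsection{Gegenbauer polynomials and positive definiteness}

Let $\Pol_j$ be the space of real polynomials of degree at most $j$, with $\Pol_{-1}=\{0\}$. Let $\mu$ be the probability measure on $[-1,1]$ proportional to $(1-t^2)^{(n-3)/2}\,dt$. The Gegenbauer polynomials $P_m=P_m^{(n)}$ are the orthogonal polynomials of $\mu$, normalized by $P_m(1)=1$. The polynomial $P_m$ has a positive leading coefficient and $m$ zeros in $(-1,1)$, and $P_m(-1)=(-1)^m$; see \cite{Sze}. Every polynomial $u$ has the expansion
\[
u=\sum_m u_mP_m,\qquad u_m=r_m\int uP_m\,d\mu,
\]
where $r_0=1$ and $r_m=\binom{n+m-2}{n-2}+\binom{n+m-3}{n-2}$ for $m\ge1$. In particular, $r_0\le r_1\le r_2\le\cdots$.

We call $u$ {\em positive definite} if $u_m\ge0$ for all $m$. By Schoenberg's theorem \cite{Sch}, this holds if and only if the matrix $\big(u(\langle x,y\rangle)\big)_{x,y\in C}$ is positive semidefinite for every code $C\subset\Sp^{n-1}$. We use two standard consequences.
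\begin{itemize}
\item[(P1)] Sums and products of positive definite polynomials are positive definite. For products this is Schur's theorem on entrywise products of matrices.
\item[(P2)] The polynomials $G_m:=P_m^{(n+2)}$, which are orthogonal with respect to $(1-t^2)\,d\mu$, are positive definite in dimension $n$, because $\Sp^{n-1}\subset\Sp^{n+1}$.
\end{itemize}

\subsection{The Delsarte--Yudin linear program}

Let $A_{n,h}$ be the set of polynomials $u$ such that $u\le h$ on $[-1,1]$ and $u_m\ge0$ for $m\ge1$. If $u\in A_{n,h}$, then $u-u_0$ is positive definite, so every code with $N$ points satisfies
\begin{equation}\label{DY}
E(C;h)\ge\sum_{x,y\in C}u(\langle x,y\rangle)-Nu(1)\ge N^2u_0-Nu(1)=:F(u).
\end{equation}
The best bound of this form in degree at most $\tau$ is
\begin{equation}\label{LP}
\mathcal{W}(n,N,\Pol_\tau;h):=\sup\{F(u): u\in A_{n,h}\cap\Pol_\tau\}.
\end{equation}

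\subsection{Levenshtein's quadrature}

For an integer $\tau\ge0$ we write
\[
\tau=2\ell-1+\eps,\qquad \eps\in\{0,1\},\qquad k:=\ell+\eps=\left\lceil\tfrac{\tau+1}{2}\right\rceil ,
\]
so that $k+\ell=\tau+1$.

\begin{defn}\label{rule}
A {\em Levenshtein rule of degree $\tau$} for $(n,N)$ consists of nodes $-1\le\alpha_1<\dots<\alpha_k<1$, with $\alpha_1=-1$ exactly when $\eps=1$, and weights $\rho_1,\dots,\rho_k>0$, such that
\begin{equation}\label{quad}
\int u\,d\mu=\frac{u(1)}{N}+\sum_{i=1}^k\rho_iu(\alpha_i)\qquad\text{for all } u\in\Pol_\tau .
\end{equation}
\end{defn}

The Delsarte--Goethals--Seidel numbers \cite{DGS} are
\[
D(n,\tau):=\binom{n+\ell-2+\eps}{n-1}+\binom{n+\ell-2}{n-1},
\]
and $\tau(n,N)$ is the integer $\tau$ for which $D(n,\tau)<N\le D(n,\tau+1)$. Levenshtein \cite[Theorem 5.39]{Lev} constructed a rule of degree $\tau(n,N)$, and the ULB is defined in terms of its nodes and weights \cite[Section 2.4]{ULB}. Existence and uniqueness of this rule are reproved in Proposition \ref{exist}.

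\section{The universal lower bound}

Throughout this section we fix a Levenshtein rule of degree $\tau$. It has $\ell$ nodes in $(-1,1)$, and we put
\[
q(t):=\prod_{\alpha_i>-1}(t-\alpha_i),\qquad
w(t):=\prod_{i=1}^k(t-\alpha_i)=(1+t)^\eps q(t).
\]

\subsection{Division with remainder and the optimal polynomial}

The following fact is \cite[Proposition 2.2]{CK}. We include a proof.

\begin{lemma}\label{div}
Let $g$ be absolutely monotone, and let $p$ be a polynomial with positive leading coefficient and all its zeros in $[-1,1)$. Then
\[
g=H(g;p)+p\,g^*\quad\text{on }[-1,1),
\]
where $H(g;p)$ is a polynomial of degree less than $\deg p$ and $g^*$ is absolutely monotone.
\end{lemma}

\begin{proof}
For constant $p$ take $H(g;p)=0$. If $p=(t-a)\tilde p$, write $g=g(a)+(t-a)\tilde g$ with
\[
\tilde g(t)=\int_0^1g'\big(a+\theta(t-a)\big)\,d\theta .
\]
Differentiation under the integral shows that $\tilde g$ is absolutely monotone. Now divide $\tilde g$ by $\tilde p$, using induction on the degree.
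\end{proof}

The remainder $H(g;p)$ agrees with $g$ at the zeros of $p$, counted with multiplicity, so it is the Hermite interpolant of $g$ at these zeros. The polynomial proposed in \cite{ULB} is
\begin{equation}\label{f}
f:=H(h;wq)\in\Pol_\tau .
\end{equation}
It matches $h$ at all nodes and $h'$ at the nodes in $(-1,1)$.

\subsection{Two consequences of the quadrature}

\begin{lemma}\label{key}
If $g$ is absolutely monotone, then $H(g;q)$ is positive definite.
\end{lemma}

\begin{proof}
For functions $u,v$ on $[-1,1)$ put
\[
[u,v]:=\sum_{i=1}^k\rho_i(1-\alpha_i^2)\,u(\alpha_i)v(\alpha_i).
\]
Only the $\ell$ zeros of $q$ contribute to this sum, and they have positive weights. Let $m<\ell$. Then $[G_m,G_m]>0$, since $G_m$ has only $m$ zeros. If $v\in\Pol_{m-1}$, then $(1-t^2)vG_m$ vanishes at $1$ and has degree at most $2m+1\le\tau$, so \eqref{quad} gives
\begin{equation}\label{orth}
[v,G_m]=\int vG_m\,(1-t^2)\,d\mu=0 .
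\end{equation}
In particular, $G_0,\dots,G_{\ell-1}$ are pairwise orthogonal for $[\cdot,\cdot]$.

Write $H(g;q)=\sum_{m<\ell}c_mG_m$. This polynomial equals $g$ at the zeros of $q$, so $c_m[G_m,G_m]=[g,G_m]$. By Lemma \ref{div}, $g=v+G_mg^*$ with $v\in\Pol_{m-1}$ and $g^*\ge0$. Hence, by \eqref{orth},
\[
c_m[G_m,G_m]=[G_mg^*,G_m]=\sum_{i=1}^k\rho_i(1-\alpha_i^2)\,G_m(\alpha_i)^2\,g^*(\alpha_i)\ge0 .
\]
Thus all $c_m$ are nonnegative, and (P2) completes the proof.
\end{proof}

\begin{lemma}\label{node}
The polynomial $w$ is positive definite.
\end{lemma}

\begin{proof}
The top coefficient $w_k$ is positive. For $m<\ell$ we have $wP_m\in\Pol_\tau$, and \eqref{quad} gives $w_m=r_mw(1)/N>0$. This accounts for every coefficient except $w_\ell$ when $\eps=1$. In that case the equation $w(-1)=0$ reads
\[
w_\ell=w_{\ell+1}+\frac{w(1)}{N}\,(r_{\ell-1}-r_{\ell-2}+\cdots\pm r_0),
\]
and the alternating sum is nonnegative because the sequence $r_m$ is nondecreasing.
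\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $h$ be absolutely monotone, and let $\{(\alpha_i,\rho_i)\}_{i=1}^k$ be a Levenshtein rule of degree $\tau$ for $(n,N)$. Then
\begin{equation}\label{ulb}
\mathcal{E}(n,N;h)\ge R_\tau(n,N;h):=N^2\sum_{i=1}^k\rho_ih(\alpha_i).
\end{equation}
The interpolant \eqref{f} is the unique maximizer in \eqref{LP}, and $\mathcal{W}(n,N,\Pol_\tau;h)=R_\tau(n,N;h)$.
\end{theorem}

\begin{remark}
For $\tau=\tau(n,N)$ this is the full statement of \cite[Theorem 3.1]{ULB}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{div} three times, dividing by $(1+t)^\eps$, by $q$, and by $q$ again:
\[
h=c+(1+t)^\eps g,\qquad g=a+q\,g^*,\qquad g^*=b+q\,g^{**}.
\]
Here $c=\eps h(-1)\ge0$, the functions $g,g^*,g^{**}$ are absolutely monotone, and $a=H(g;q)$, $b=H(g^*;q)$. Substituting, we obtain
\begin{equation}\label{split}
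h=\big(c+(1+t)^\eps a+wb\big)+(1+t)^\eps q^2g^{**}.
\end{equation}
The polynomial in parentheses has degree at most $k+\ell-1=\tau$, and $(1+t)^\eps q^2=wq$, so this polynomial is $f$. The last term of \eqref{split} is nonnegative, so $f\le h$ on $[-1,1)$, and at $1$ by passing to the limit. The polynomials $a$ and $b$ are positive definite by Lemma \ref{key}, and so are $w$, by Lemma \ref{node}, and $1+t=P_0+P_1$. By (P1), $f$ is positive definite. Thus $f\in A_{n,h}\cap\Pol_\tau$.

For every $u\in A_{n,h}\cap\Pol_\tau$, formula \eqref{quad} gives
\[
F(u)=N^2\sum_{i=1}^k\rho_iu(\alpha_i)\le N^2\sum_{i=1}^k\rho_ih(\alpha_i),
\]
with equality for $u=f$. This determines the value of \eqref{LP}, and \eqref{ulb} follows from \eqref{DY}. If equality holds for $u$, then $u=h$ at every node, since all $\rho_i>0$. As $u\le h$, we also have $u'=h'$ at the nodes in $(-1,1)$. So $u-f\in\Pol_\tau$ is divisible by $wq$, which has degree $\tau+1$. Hence $u=f$.
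\end{proof}

\subsection{Discussion and examples}

In the language of \cite[Section 5]{CK}, Lemma \ref{key} says that $q$ is {\em conductive}, and \eqref{split} is an instance of the rule given there for products of conductive polynomials. Cohn and Kumar establish conductivity one linear factor at a time, which is why they need all the partial products. Lemma \ref{key} treats $q$ in a single step. Its last inequality is of a classical type, namely a sign condition on the orthogonal expansion of a function that is convex of higher order; see \cite{Pop,Zie}. The point here is to apply it to the discrete measure supplied by the quadrature. The polynomials $G_m$ occur in the earlier treatments of the even case \cite{Lev,Weighted}, and here they serve for both parities. The first part of the proof of Lemma \ref{node} is the familiar computation for the annihilator polynomial of a design; see \cite{DGS} and \cite[Lemma 6.2]{CK}.

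\begin{example}
Let $C$ be a sharp configuration, that is, a spherical $(2k-1)$-design of $N$ points with $k$ inner products $\alpha_1<\dots<\alpha_k$ between distinct points. Let $N^2\rho_i$ be the number of ordered pairs with inner product $\alpha_i$. The design property gives \eqref{quad} on $\Pol_{2k-1}$. We therefore have a Levenshtein rule, of degree $2k-1$ if $\alpha_1>-1$ and of degree $2k-2$ if $\alpha_1=-1$. The right-hand side of \eqref{ulb} is $E(C;h)$. This recovers the universal optimality of sharp configurations \cite{CK}, without identifying the $\alpha_i$ as zeros of Jacobi polynomials.
\end{example}

\begin{example}
Let $n=4$ and $N=24$, so that $\tau(n,N)=5$, $w=q$ and $r_m=(m+1)^2$. Put $\hat q:=q/q(1)$. The proof of Lemma \ref{node} and the condition $\hat q(1)=1$ give
\[
\hat q=\frac{P_0+4P_1+9P_2+10P_3}{24}=\frac{10t^3+6t^2-3t-1}{12}.
\]
For the Newton potential $h(t)=1/(2-2t)$, division by $\hat q$ gives $h=a+\hat qh$, where
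\[
a=\frac{1-\hat q}{2-2t}=\frac{31P_0+32P_1+15P_2}{48}.
\]
Hence $f=a+\hat qa$, with $f(1)=13/4$ and $f_0=a_0+a(1)/24=137/192$. The bound is $F(f)=411-78=333$, the value found in \cite{ULB}.
\end{example}

\section{Existence of the quadrature and bounds of lower degree}

Theorem \ref{main}, like its original in \cite{ULB}, takes the rule as given. For completeness we construct it, by the classical argument for Gauss quadrature. The result is not new.

\begin{proposition}\label{exist}
If $N>D(n,\tau)$, then there is exactly one Levenshtein rule of degree $\tau$ for $(n,N)$.
\end{proposition}

\begin{proof}
Put $L(u):=u_0-u(1)/N$. We first show that
\begin{equation}\label{pos}
L(u)>0\quad\text{for every nonzero } u\in\Pol_\tau \text{ that is nonnegative on }[-1,1].
\end{equation}
By the Markov--Luk\'acs theorem \cite[Section 1.21]{Sze}, such a polynomial has the form
\[
u=(1+t)^{1-\eps}a^2+(1-t)(1+t)^\eps b^2,\qquad a\in\Pol_{k-1},\quad b\in\Pol_{\ell-1}.
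\]
Let $K:=\sum_{m\le\ell}r_mP_m$ if $\eps=1$, and $K:=r_{\ell-1}P_{\ell-1}+r_{\ell-3}P_{\ell-3}+\cdots$ if $\eps=0$. For $v\in\Pol_\ell$, the integral $\int Kv\,d\mu$ equals $v(1)$ in the first case and $\frac12\big(v(1)-(-1)^\ell v(-1)\big)$ in the second. In both cases, therefore, $K$ reproduces the value at $1$ on $\Pol_{k-1}$ with respect to $(1+t)^{1-\eps}d\mu$. Summing the $r_m$ gives $2^{1-\eps}K(1)=D(n,\tau)$. By the Cauchy--Schwarz inequality,
\[
u(1)=2^{1-\eps}a(1)^2\le2^{1-\eps}K(1)\int(1+t)^{1-\eps}a^2\,d\mu\le D(n,\tau)\,u_0<Nu_0,
\]
which proves \eqref{pos}.

By \eqref{pos}, $L((1+t)^\eps uv)$ is an inner product on $\Pol_{\ell-1}$. So there is exactly one monic $q$ of degree $\ell$ such that $w:=(1+t)^\eps q$ satisfies
\begin{equation}\label{gauss}
L(wv)=0\qquad\text{for all }v\in\Pol_{\ell-1}.
\end{equation}
If $q$ had fewer than $\ell$ sign changes in $(-1,1)$, some nonzero $v\in\Pol_{\ell-1}$ would make $wv\ge0$ on $[-1,1]$, contrary to \eqref{pos}. Hence $w$ has $k$ simple zeros $\alpha_i$, located as in Definition \ref{rule}. Choose the $\rho_i$ so that $L(u)=\sum_i\rho_iu(\alpha_i)$ on $\Pol_{k-1}$. By \eqref{gauss} this identity extends to $\Pol_\tau=\Pol_{k-1}+w\Pol_{\ell-1}$. To see that $\rho_i>0$, apply \eqref{pos} to $wq/(t-\alpha_i)^2$ if $\alpha_i>-1$, and to $q^2$ if $\alpha_i=-1$.

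Conversely, the node polynomial of any Levenshtein rule satisfies \eqref{gauss}. This determines the nodes, and exactness on $\Pol_{k-1}$ determines the weights.
\end{proof}

The inequality $N\le D(n,\tau+1)$ was used nowhere above. The same proof therefore covers the lower degrees considered in \cite[Corollary 3.4]{ULB}.

\begin{corollary}
Let $h$ be absolutely monotone and $0\le\tau\le\tau(n,N)$. Then \eqref{LP} has a unique maximizer, namely the interpolant \eqref{f} for the Levenshtein rule of degree $\tau$, and its value is $R_\tau(n,N;h)$.
\end{corollary}

\begin{proof}
We have $N>D(n,\tau)$, so Proposition \ref{exist} and Theorem \ref{main} apply.
\end{proof}

\end{document}
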